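# A short construction of rational singularities with non-Cohen–Macaulay canonical cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singh proved that in every dimension $d\ge 3$ there is a graded $\mathbb Q$-Gorenstein isolated rational singularity whose canonical cover has depth $2$. We give a short proof, uniform in $d$, that uses only textbook algebraic geometry. The example is the quotient of a cone by one automorphism of order $3$. The same proof gives the smallest possible canonical index and every possible depth.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic $0$. A *graded ring* is an $\mathbb N$-graded ring finitely generated over its degree zero part $K$.

Let $R$ be a normal graded domain of dimension $d$. It has *rational singularities* if some resolution $Q\to\operatorname{Spec}R$ satisfies $H^i(Q,\mathcal O_Q)=0$ for all $i>0$. The $j$-th symbolic power $\omega_R^{(j)}$ of the canonical module is the module of sections of $(\Omega^d)^{\otimes j}$ over the smooth locus. The ring is *$\mathbb Q$-Gorenstein of index $r$* if $r$ is the least positive integer for which $\omega_R^{(r)}$ is free, say with generator $e$. Its *canonical cover* is then
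$$\widetilde R=\Big(\bigoplus_{j\ge0}\omega_R^{(j)}\Big)\Big/(e-1)=R\oplus\omega_R\oplus\dots\oplus\omega_R^{(r-1)}.$$
The generator $e$ is unique up to a scalar, and this choice does not affect the isomorphism class of $\widetilde R$.

**Theorem.** *Let $d\ge3$ and $2\le s\le (d+1)/2$ be integers. There is a normal graded domain $R$ of dimension $d$ such that*

1. *$R$ has an isolated rational singularity at its homogeneous maximal ideal;*
2. *$R$ is $\mathbb Q$-Gorenstein of index $3$;*
3. *$\widetilde R$ has depth $s$, and in particular is not Cohen–Macaulay.*

### Previous results

The case $s=2$, with index $6$ in place of $3$, is the main theorem of Singh [Si, Theorems 1.1 and 6.1]. I know of no other proof of that theorem. Later, Wahl [CW, Appendix] used Beauville surfaces constructed by Catanese to obtain three-dimensional Cohen–Macaulay cones with non-Cohen–Macaulay canonical cover. As he notes, these singularities are not rational.

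Singh's ring is a Segre product $A\#B$ of section rings of $\mathbb Q$-divisors, of indices $3$ and $2$. His proof has four parts.

- He computes the symbolic powers of $\omega_A$ and $\omega_B$ using the Demazure–Watanabe theory, treating $d=3$ and $d\ge4$ separately.
- He develops gradings on canonical covers. He then shows that, for coprime indices and matching degrees, canonical covers commute with Segre products.
- He deduces rationality from Watanabe's criterion for graded rings and Boutot's theorem on direct summands.
- He finds the depth from the Goto–Watanabe formula for the local cohomology of a Segre product.

The verification that the singularity is isolated is left to the reader.

### What is new

We start from the cover, an ordinary cone over a smooth variety, and define $R$ as its quotient by a group of order $3$. The action is visibly free off the vertex, so the singularity is isolated. One volume form identifies the canonical cover. Rationality is checked from the definition, on an explicit resolution.

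The proof needs none of the results just listed. It has no case distinction and no computation of generators. The index $3$ and the depths $s>2$ require no extra argument, and Section 4 shows that both the index and the range of depths are optimal.

Some ingredients are borrowed. That products give non-Cohen–Macaulay cones goes back at least to Chow [Ch], and this also drives the examples of Griffith and Singh (see [Si, §§5–6]). The cubic curve with its automorphism of order $3$ underlies Singh's factor $A$. Finite quotients of singularities of index one, and the action of the group on a volume form, are standard tools in the study of log canonical indices [Is, Fu].

### Tools

We use Bertini's theorem, adjunction, Serre duality, the cohomology of complete intersections [Ha, II.8.18, Ex. II.8.4, III.7.7, Ex. III.5.5], and the Künneth formula for sheaves. We also use two standard facts about the structure sheaf:

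- Blowing up a smooth variety along a smooth centre does not change the groups $H^i(\mathcal O)$.
- If a finite group $G$ acts on a quasi-projective variety $W$, then $H^i(W/G,\mathcal O)=H^i(W,\mathcal O)^G$.

## 2. The construction

Fix a primitive cube root of unity $\zeta$, and let $G=\langle g\rangle$ be a group of order $3$. A function, form or cohomology class has *weight* $w\in\mathbb Z/3$ if $g^*$ multiplies it by $\zeta^w$.

### The factors

For $n\ge1$, choose general quadrics $q_1,\dots,q_{n-1}$ and a general cubic $f$ in the variables $x_1,\dots,x_{2n}$. Put
$$Y_n=\{q_1=\dots=q_{n-1}=0,\ \ x_0^3=f\}\subset\mathbb P^{2n},$$
and let $g$ act by $x_0\mapsto\zeta x_0$. For example, $Y_1$ is a plane cubic. The coordinates $x_1,\dots,x_{2n}$ have no common zero on $Y_n$.

By Bertini's theorem, $\{q_1=\dots=q_{n-1}=0\}\subset\mathbb P^{2n-1}$ is smooth and $f$ cuts out a smooth divisor on it. The variety $Y_n$ is the cyclic triple cover branched along this divisor, so it is smooth of dimension $n$. The fixed locus of $g$ is $\{x_0=0\}$. At a fixed point with $x_i\neq0$ there are local coordinates consisting of $x_0/x_i$, which has weight $1$, and $n-1$ invariant functions.

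The degrees of the equations of $Y_n$ add up to $2n+1$. So $Y_n$ is a connected complete intersection with a nowhere vanishing $n$-form $\eta_n$, unique up to a scalar. Evaluating at a fixed point shows that $\eta_n$ has weight $1$.

As for any complete intersection, $H^i(Y_n,\mathcal O(k))=0$ for $0<i<n$ and all $k$. By Serre duality, $H^n(Y_n,\mathcal O(k))=0$ for $k>0$, and $H^n(Y_n,\mathcal O)$ is one-dimensional of weight $-1$.

### The product

Put $a=s-1$ and $b=d-s$, so that $1\le a\le b$ and $a+b=d-1$. Let
$$X=Y_a\times Y_b,\qquad L=\mathcal O(1,1),$$
with $G$ acting diagonally on $X$. Write $x_i$ and $y_j$ for the coordinates on the two factors. The Künneth formula gives:

**(A)** The cohomology of $L^k$ is concentrated in degree $0$ if $k>0$, and in degree $a+b$ if $k<0$.

**(B)** The cohomology of $\mathcal O_X$ has a basis $1,\alpha,\beta,\alpha\beta$, of degrees $0,a,b,a+b$ and weights $0,-1,-1,-2$.

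Thus $\mathcal O_X$ has intermediate cohomology, but it has no invariant higher cohomology. The first fact will make the cone over $X$ non-Cohen–Macaulay. The second will make the quotient of that cone a rational singularity.

### The ring

Let $V$ be the total space of $L^{-1}$, and let $U\subset V$ be the complement of the zero section. The section ring
$$S=\bigoplus_{k\ge0}H^0(X,L^k)=H^0(V,\mathcal O)=H^0(U,\mathcal O)$$
is a normal graded domain of dimension $d$. The map $V\to\operatorname{Spec}S$ is the usual resolution of the cone, and it identifies $U$ with the complement of the vertex.

The $G$-stable open sets $X_{ij}=\{x_iy_j\ne0\}$ with $i,j\ge1$ cover $X$. Over $X_{ij}$, the bundle $V$ is $X_{ij}\times\mathbb A^1$, with fibre coordinate $t=x_iy_j$. Lift the action of $G$ to $V$ by
$$g(p,t)=(gp,\zeta t).$$
These formulas agree on overlaps, because the transition functions do not involve $x_0$ or $y_0$ and are therefore invariant. The action is linear on fibres, so it preserves the grading of $S$. Define
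$$R=S^G.$$
As the ring of invariants of a finite group, $R$ is a normal graded domain of dimension $d$. Let $\mathfrak m$ be its homogeneous maximal ideal.

## 3. Proof of the theorem

**Step 1: $\operatorname{Spec}R$ is smooth away from $\mathfrak m$.** On $U$ we have $t\neq0$, so $G$ acts freely there. Hence the map $U\to U/G=\operatorname{Spec}R\setminus\{\mathfrak m\}$ is étale, and $U/G$ is smooth.

**Step 2: $R$ has rational singularities.** Over $X_{ij}$, the fixed locus of $g$ in $V$ is $\{t=u=v=0\}$, where $u=x_0/x_i$ and $v=y_0/y_j$. All three functions have weight $1$. At each fixed point they form a system of local coordinates together with invariant functions $z=(z_1,\dots,z_{d-3})$.

Let $W\to V$ be the blow-up of this smooth locus. In the chart with coordinates $(t,u/t,v/t,z)$, the element $g$ multiplies the first coordinate by $\zeta$ and fixes the others. So the quotient is smooth there, with coordinates $(t^3,u/t,v/t,z)$. The other two charts are symmetric, and $G$ acts freely off the exceptional divisor. Thus $W/G\to\operatorname{Spec}R$ is a resolution. For $i>0$, (A) and (B) give
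$$H^i(W/G,\mathcal O)=H^i(W,\mathcal O)^G=H^i(V,\mathcal O)^G=\bigoplus_{k\ge0}H^i(X,L^k)^G=0 .$$

**Step 3: $R$ has index $3$, and $\widetilde R\cong S$.** Consider the form
$$\theta=\eta_a\wedge\eta_b\wedge\frac{dt}{t}.$$
Changing the chart changes $dt/t$ by a $1$-form pulled back from $X$, whose product with $\eta_a\wedge\eta_b$ is zero. So $\theta$ is a well-defined, nowhere vanishing $d$-form on $U$. It has weight $1+1+0\equiv-1$.

Write $S=M_0\oplus M_1\oplus M_2$, where $M_j$ is the part of weight $j$ and indices are read modulo $3$. Thus $M_0=R$. Since $U\to U/G$ is étale, pluricanonical forms on $U/G$ are the invariant ones on $U$. The point $\mathfrak m$ has codimension at least $2$, so
$$\omega_R^{(j)}=(S\,\theta^{\otimes j})^G=M_j\,\theta^{\otimes j}.$$

In particular, $\omega_R^{(3)}=R\,\theta^{\otimes3}$ is free. Suppose $\omega_R$ were free, with generator $h\theta$ for some $h\in M_1$. Then $h$ would vanish nowhere on $U$, so it would be a unit of $S$ and hence a nonzero constant. This is impossible, since constants have weight $0$. So the index is $3$, which also shows that $\mathfrak m$ is a singular point.

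Setting $\theta=1$ now gives a ring isomorphism
$$\widetilde R=\Big(\bigoplus_{j\ge0}M_j\,\theta^{\otimes j}\Big)\Big/(\theta^{\otimes3}-1)\ \cong\ M_0\oplus M_1\oplus M_2=S.$$

**Step 4: $S$ has depth $s$.** Since $S$ is normal, its depth at $S_+$ is at least $2$. For $i\ge1$,
$$H^{i+1}_{S_+}(S)=H^i(U,\mathcal O)=\bigoplus_{k\in\mathbb Z}H^i(X,L^k).$$
By (A) and (B), the least $i\geq 1$ for which this is nonzero is $i=a$. Hence $\operatorname{depth}S=a+1=s<d$. $\qquad\blacksquare$

**Example.** For $d=3$, take $X=E\times E$, where $E$ is the cubic $x_0^3=x_1^3+x_2^3$. Then $S$ is the subring of
$$K[x_0,x_1,x_2,y_0,y_1,y_2]\big/(x_0^3-x_1^3-x_2^3,\ \ y_0^3-y_1^3-y_2^3)$$
generated by the nine products $x_iy_j$. The ring $R$ is spanned by those monomials of $S$ whose total degree in $x_1,x_2,y_1,y_2$ is divisible by $3$.

## 4. The index and the range of depths are optimal

This section is not needed for the theorem. The duality used in it is standard (compare [Sc]), and we include the argument for completeness.

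**Proposition.** *Let $(R,\mathfrak m)$ be a normal, Cohen–Macaulay, $\mathbb Q$-Gorenstein graded domain of dimension $d$ that is smooth away from $\mathfrak m$. If $\widetilde R$ is not Cohen–Macaulay, then $R$ has index at least $3$, and $2\le\operatorname{depth}\widetilde R\le(d+1)/2$.*

*Proof.* Both $R$ and $\omega_R$ are maximal Cohen–Macaulay modules, so the index $r$ is at least $3$. The module $T=\widetilde R$ is reflexive and not Cohen–Macaulay, so its depth $s$ satisfies $2\le s\le d-1$. It is locally free on $P=\operatorname{Spec}R\setminus\{\mathfrak m\}$, and
$$\operatorname{Hom}_R(T,\omega_R)\cong\bigoplus_{j=0}^{r-1}\omega_R^{(1-j)}\cong T.$$
Since $\omega_R$ has depth $d$, restriction to $P$ does not change $\operatorname{Ext}^j(T,\omega_R)$ for $j\le d-2$. As $1\le d-s\le d-2$, we get
$$\operatorname{Ext}_R^{d-s}(T,\omega_R)\cong H^{d-s}\big(P,\mathcal Hom(T,\omega_R)\big)\cong H^{d-s+1}_{\mathfrak m}(T).$$
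By local duality, the left side is dual to $H^s_{\mathfrak m}(T)\neq0$. Hence $d-s+1\ge s$. $\qquad\blacksquare$

Rational singularities are Cohen–Macaulay. So the theorem realizes every depth that a non-Cohen–Macaulay canonical cover of a graded isolated rational singularity can have, and it does so with the least possible index.
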